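\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{What Does a Good Fit Predict?\\ Restrictiveness as the Forecasting Content of Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fudenberg, Gao and Liang call a model \emph{restrictive} if it fits synthetic data poorly, and suggest that the good fit of a restrictive model should carry over to new settings. We prove that it does, for every model, provided a forecast may be a set of outcomes. With $k$ possible outcomes, any model yields a forecaster that is wrong at most $2k^2m^2/\eps$ times on any data the model can generate. On all but an $\eps$ fraction of designs with $m$ contexts, each forecast rules out every data set that the model rules out. The bound needs no assumption on the complexity of the model or the sampling of the data, and it is optimal up to a universal constant. Approximate fit carries over as well. When synthetic outcomes are independent across contexts, restrictiveness on large designs is exactly the limit of how restrictive such forecasts can be. Finally, the large-sample fit of any model equals that of the best set-valued rule lying inside it.
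\end{abstract}

\section{Introduction}

Suppose that a model fits the data, and would not have fit most other data. What does this entitle us to predict about cases we have not seen?

Fudenberg, Gao and Liang (2020), henceforth FGL, make the two premises precise. The \emph{completeness} of a model (Fudenberg et al., 2022) measures its fit to real data. Its \emph{restrictiveness} measures its error on synthetic data drawn from a set of eligible data sets. FGL prefer models that score well on both, and offer as a possible reason that such models extend better to new settings. They do not prove this, and they leave open how to measure restrictiveness across settings.

For point predictions the suggestion is false. Section \ref{sec:example} gives a model that is fully complete and fully restrictive, and whose data admit no point forecast better than the baseline. Guarantees for point predictions must therefore assume something about the model, such as a finite VC dimension.

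This paper shows that the suggestion is true for \emph{every} model once a forecast may be a set. Borrowing a term from Selten (1991), we call a rule that assigns a set of outcomes to each context an \emph{area theory}. An area theory has no parameters left to fit, and it is announced before the observation it is judged on. It can be scored on real and synthetic data in the same way as a model. We obtain three results.

\smallskip
\textbf{Fit and restrictiveness both carry over.} Every model can be converted into a sequence of area theories whose error out of sample approaches the error of the model in sample. Each of them is nearly contained in the model, so it is nearly as restrictive as the model relative to all eligible sets at once. If the model fits exactly, the number of wrong forecasts is at most $2k^2m^2/\eps$, where $k$ is the number of outcomes, $m$ is the number of contexts on which restrictiveness is assessed, and $\eps$ is the tolerance. The data may arrive in any order and from any source. The bound is optimal in $k$, $m$ and $\eps$ jointly (Theorems \ref{thm:main}--\ref{thm:fit}).

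\smallskip
\textbf{Restrictiveness measures how much can be forecast.} Give each context its own eligible set. Among forecasters that keep up with the fit of the model, the highest restrictiveness that can be guaranteed is the restrictiveness of the model on a large number of contexts. We give finite-sample bounds in both directions that do not depend on the outcome space, and an exact formula when forecasts are scored as hits or misses (Theorem \ref{thm:value}).

\smallskip
\textbf{Every model acts as a menu of area theories.} In large samples, the error of any model equals the error of the best area theory that lies inside it (Theorem \ref{thm:rep}). This separates the two explanations of a good fit that FGL set out to distinguish. The choice of an area theory from the menu is structure, which can be learned and used to forecast. The choice of an outcome within each predicted set is flexibility, on which the model is silent.

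\medskip
The construction behind the first result uses restrictiveness itself. We forecast that an outcome is possible unless imposing it would make the model noticeably more restrictive. Every wrong forecast then raises restrictiveness, which is bounded, so wrong forecasts are few. The main step is to show that the outcomes which pass this test one at a time are also compatible with the model jointly.

\section{Example}\label{sec:example}

Let contexts be drawn uniformly from $[0,1]$, let outcomes lie in $[0,1]$, and use squared error. Synthetic outcomes are independent and uniform. The baseline predicts $1/2$, so its error on synthetic data is $1/12$.

Model A consists of all step functions with values in $\{0,1\}$. It fits a synthetic outcome $U$ by the nearer endpoint. Since $\E[\min(U,1-U)^2]=1/12$, its restrictiveness is $1$.\footnote{Adding the baseline to the model changes its restrictiveness on $m$ contexts by $O(m^{-1/2})$.} Now suppose that each context we encounter has a fixed real outcome, $0$ or $1$, which was assigned by a coin toss. Model A fits these data perfectly. Yet at a new context every point forecast has expected error at least $1/4$, which is the error of the baseline. The model has nonetheless found a real regularity. The forecast $\{0,1\}$ is never wrong, and it is exactly as restrictive as the model.

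One might conclude that we should forecast every outcome that the model and the past data leave open. Model B shows that this fails too. Its rules equal $1/2$ outside some interval and an arbitrary constant on that interval. By a uniform law of large numbers its restrictiveness tends to $1$ as the number of contexts grows. But if all outcomes so far equal $1/2$, then every outcome remains possible at a new context, and the forecast $[0,1]$ has restrictiveness $0$. A useful forecaster must run the risk of being wrong, here by announcing $\{1/2\}$. The problem is to decide, for an arbitrary model, which such risks to run.

\section{Methodology}

Sections \ref{sec:setup} and \ref{sec:measures} define models, forecasts, and the measures used to compare them. Section \ref{sec:discussion} discusses the scope of the results, and Section \ref{sec:lit} relates them to earlier work.

\subsection{Setup}\label{sec:setup}

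A \emph{context} is an element $x$ of a Polish space $\cX$, which carries a known distribution $P$. Outcomes lie in a compact metric space $\cY$ with at least two points. Predicting $z$ when the outcome is $y$ costs $\ell(z,y)$, where $\ell:\cY\times\cY\to[0,1]$ is continuous. A context can be a single lottery or game. It can also be an entire experiment, in which case the outcome is the vector of its results.

A \emph{model} $\cM$ is any nonempty countable set of Borel rules $f:\cX\to\cY$.\footnote{Countability serves only to ensure measurability. For a model that is continuous in a finite-dimensional parameter, passing to a countable dense set of parameters changes no approximation error. When $\cX$ is finite, Theorems \ref{thm:main} and \ref{thm:fit} hold without it.} A \emph{design} is a list $\bx=(x_1,\dots,x_m)$ of contexts, and
\[
\cM(\bx)=\{(f(x_1),\dots,f(x_m)):f\in\cM\}
\]
is the set of data that the model allows on it.

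An \emph{area theory} $\Gamma$ assigns a set $\Gamma(x)\subseteq\cY$ to each context, with $\{x:\Gamma(x)\cap O\ne\emptyset\}$ Borel for every open $O$. Its loss is $\ell(\Gamma(x),y)=\inf_{z\in\Gamma(x)}\ell(z,y)$. The empty set receives the maximal loss $1$.

A \emph{forecaster} announces an area theory $\Gamma_t$ in each period $t$, knowing only the past observations $(x_s,y_s)_{s<t}$. It \emph{misses} if $y_t\notin\Gamma_t(x_t)$. A forecaster may randomize, and the data do not depend on its random draws. Data are \emph{generated by the model} if there is an $f\in\cM$ with $y_t=f(x_t)$ for all $t$.

\subsection{Measures}\label{sec:measures}

\subsubsection{Restrictiveness and Completeness}

On a design $\bx$, the errors of a model and of an area theory on the data $\by\in\cY^m$ are
\[
d_{\bx}(\cM,\by)=\inf_{f\in\cM}\frac1m\sum_{i=1}^m\ell(f(x_i),y_i),\qquad
d_{\bx}(\Gamma,\by)=\frac1m\sum_{i=1}^m\ell(\Gamma(x_i),y_i).
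\]
Draw $\bx$ from $P^m$, and then draw synthetic data $\by$ from an \emph{eligible set} $\mathcal F(\bx)\subseteq\cY^m$. FGL draw uniformly, but any distribution is allowed here. Write $e(\cM)$ and $e(\Gamma)$ for the expected errors. Restrictiveness is $e$ divided by the expected error of a baseline rule. Completeness is a decreasing affine function of the error on real data. We use the same normalizing constants for a model and its forecasts, and so state the results in terms of errors.

For a distribution $Q$ of observations $(X,Y)$, real or synthetic, define
\[
L_Q(\Gamma)=\E\,\ell(\Gamma(X),Y),\qquad
R_n(Q)=\E\inf_{f\in\cM}\frac1n\sum_{i=1}^n\ell(f(X_i),Y_i),
\]
where the $(X_i,Y_i)$ are independent draws from $Q$. Thus $L_Q(\Gamma)$ is an out-of-sample error and $R_n(Q)$ is an in-sample error. An average of $n+1$ terms is the mean of its $n+1$ leave-one-out averages, so $R_{n+1}(Q)\ge R_n(Q)$. We denote the limit by $R_\infty(Q)$.

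\subsubsection{Slack}

Partition $\cY$ into $k\ge2$ nonempty Borel sets, called \emph{bins}. Let $\omega$ be the supremum of $|\ell(z,y)-\ell(z',y)|$ over all $y$ and all $z,z'$ in a common bin. Small bins make $\omega$ small. If $\cY$ is finite we let each outcome be its own bin, so that $\omega=0$. An area theory is \emph{binned} if each of its values is a union of bins.

\begin{definition}
The \emph{slack} of a binned area theory $\Gamma$ on a design $\bx$ is
\[
s(\Gamma,\bx)=\max_{\substack{J\subseteq\{1,\dots,m\}\\ z_i\in\Gamma(x_i),\ i\in J}}\ \min_{f\in\cM}\ \#\{i\in J: f(x_i)\text{ and }z_i\text{ lie in different bins}\}.
\]
Its expectation over $\bx\sim P^m$ is denoted $s_m(\Gamma)$.
\end{definition}

Slack is the number of outcomes that must be changed, in the worst case, to turn data allowed by $\Gamma$ into data allowed by the model. It is an integer. So when $\cY$ is finite, $s_m(\Gamma)\le\eps$ implies
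\begin{equation}\label{eq:inside}
\Gamma(x_1)\times\dots\times\Gamma(x_m)\subseteq\cM(\bx)\quad\text{with probability at least }1-\eps.
\end{equation}
On such designs $\Gamma$ rules out everything that the model rules out. In general, slack controls the loss of restrictiveness as follows.

\begin{lemma}\label{lem:slack}
For every binned $\Gamma$, every $\bx$ and every $\by$, we have $d_{\bx}(\Gamma,\by)\ge d_{\bx}(\cM,\by)-\omega-s(\Gamma,\bx)/m$. Hence, for every eligible set and every distribution on it,
\[
e(\Gamma)\ \ge\ e(\cM)-\omega-s_m(\Gamma)/m .
\]
\end{lemma}

The eligible set may link different contexts, as the constraint of first-order stochastic dominance does in FGL's study of lotteries.

\subsection{Discussion}\label{sec:discussion}

\paragraph{Scoring sets.} A set is scored by its best element, which is how FGL score a model. The same rule applies to real and to synthetic data, so a wider forecast pays for its accuracy with lower restrictiveness. An empty forecast cannot improve accuracy, since it always misses. Corollary \ref{cor:iid} shows how to dispense with empty forecasts.

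\paragraph{The role of $P$.} The distribution $P$ describes the contexts on which the analyst wants forecasts to be restrictive. The real contexts need not be drawn from it. For example, the data may come first from one population of lotteries and then from a target population $P$. The bounds on misses cover the whole sequence. We make no claim that forecasts are informative on a set of contexts to which $P$ gives negligible weight.

\paragraph{Sample size.} For a given accuracy, the number of real observations required is a multiple of the design size $m$. Theorem \ref{thm:lower} shows that this cannot be avoided in general. The bounds hold uniformly over models, and for a particular low-dimensional model the classical bounds can be much smaller.

\subsection{Relationship to the Literature}\label{sec:lit}

Ellis and Neff (2026) is the closest work in economics. They identify special cases of finite-sample restrictiveness with Rademacher and offset Rademacher complexity. They also bound generalization error by restrictiveness, under convexity assumptions on the discrepancy and monotonicity assumptions on the model and the eligible set. Fudenberg, Gao and You (2026) extend restrictiveness to prediction procedures, and recover the restrictiveness of a model from a procedure that is assumed to be risk-consistent. Andrews et al.\ (2022) give forecast intervals for transfer error when domains are sampled at random. Our results need no shape restriction or consistent estimator, and Theorems \ref{thm:main}, \ref{thm:fit} and \ref{thm:value} need no sampling assumption.

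Learning theory characterizes the models that admit accurate point predictions (Vapnik and Chervonenkis, 1971; Littlestone, 1988; Alon et al., 1997), or accurate lists of a fixed length (Charikar and Pabbaraju, 2023), by the finiteness of a dimension. We keep every model and let it determine how large the predicted sets are. For binary models of finite VC dimension, Goel et al.\ (2023) bound mistakes on adversarial data by a potential computed from a known distribution of contexts, and abstain when both labels leave the potential large. See also Blanchard et al.\ (2026). Our rule for including an outcome is in the same spirit. Talagrand (1987) and Vapnik (1998, Chapter 3) trace the failure of uniform laws of large numbers to a region on which the model shatters almost every sample. Theorem \ref{thm:rep} gives the exact limiting error in terms of such unrestricted choices.

Mathematically, the closest antecedent of Theorem \ref{thm:main} is the method of hypergraph containers (Balogh, Morris and Samotij, 2015; Saxton and Thomason, 2015), which Blais and Seth (2024) apply to property testing. Think of observations as vertices, and of the data sets that refute the model as edges. Theorem B of Campos and Samotij (2024) then places every consistent data set in a larger set, determined by a few of its members, and bounds from below the probability that a random subset of the larger set is consistent. Steps 1 and 2 of our proof give a sequential statement of this kind, with restrictiveness in place of their hard-core model. This substitution is what extends to general losses and outcome spaces in Theorem \ref{thm:value}. Step 3 uses a coupling idea of McDiarmid (1980).

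Three other techniques are borrowed. Theorem \ref{thm:fit} adapts the reduction to expert advice of Ben-David, P\'al and Shalev-Shwartz (2009). The forecaster in Theorem \ref{thm:value}(a) is a set-valued relative of the perturbed leader (Kalai and Vempala, 2005), with synthetic observations as the perturbation, as in Block et al.\ (2022) and Haghtalab et al.\ (2022). Theorem \ref{thm:value}(b) uses backward induction in the manner of Cover (1965).

\section{From Fit to Forecasts}

\subsection{Exact Fit}

Let $r^\circ\in[0,1]$ be the restrictiveness of the model in the following unconstrained problem. There are $km-1$ contexts drawn from $P$, each is given an independent uniformly random bin, and error is the share of bins that a rule gets wrong. Every single rule has expected error $1-1/k$, so any of them can be the baseline.

\begin{theorem}\label{thm:main}
For every model, every $P$, every partition into $k$ bins, every $m\ge1$ and every $\eps>0$, there is a deterministic forecaster with the following properties.
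\begin{enumerate}
\item[(a)] Every forecast is binned and satisfies $s_m(\Gamma_t)\le\eps$.
\item[(b)] On every finite or infinite sequence of data generated by the model, the number of misses is at most
\[
2(1-r^\circ)\,\frac{k^2m^2}{\eps}.
\]
\end{enumerate}
\end{theorem}

Restrictiveness enters twice. By Lemma \ref{lem:slack}, the forecasts inherit the restrictiveness of the model relative to every eligible set, although the forecaster is not told which one will be used. By part (b), a higher $r^\circ$ also lowers the bound on misses. The bound is at most $2k^2m^2/\eps$ however many contexts, parameters or periods there are.

The next result shows that this order cannot be improved, even if the forecaster randomizes and the contexts are sampled from $P$.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $m\ge2$ and $0<\eps\le m/512$. There are a finite $\cX$ with uniform distribution $P$, a set $\cY$ of $k$ outcomes, and a model $\cM$ with the following property. For every forecaster whose forecasts all satisfy $s_m(\Gamma_t)\le\eps$, there is an $f\in\cM$ on whose data the expected number of misses is at least
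\[
10^{-5}\,\frac{k^2m^2}{\eps}
\]
when the contexts are drawn independently from $P$.
\end{theorem}

\subsection{Approximate Fit}

We now drop the requirement that the model generates the data. Fix integers $T\ge K\ge 2k^2m^2/\eps$ and put
\[
\Delta=\sqrt{\frac KT\Big(3+\log\frac{kT}{K}\Big)}.
\]

\begin{theorem}\label{thm:fit}
In the setting of Theorem \ref{thm:main} there is a randomized forecaster whose forecasts are all binned and satisfy $s_m(\Gamma_t)\le\eps$, and such that for every sequence $(x_t,y_t)_{t\le T}$,
\[
\frac1T\sum_{t=1}^T\E\,\ell(\Gamma_t(x_t),y_t)\ \le\ \inf_{f\in\cM}\frac1T\sum_{t=1}^T\ell(f(x_t),y_t)+2\Delta .
\]
The expected share of periods with $\Gamma_t(x_t)=\emptyset$ is at most $13\Delta$.
\end{theorem}

On the left, each forecast precedes the observation it is scored on. On the right, the rule is chosen after all the data have been seen. With randomly sampled data the theorem produces a single area theory.

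\begin{corollary}\label{cor:iid}
From $T$ independent observations with an unknown distribution $Q$, whose marginal on $\cX$ is $P$, one can construct a binned area theory $\widehat\Gamma$ with nonempty values such that
\[
\E\,L_Q(\widehat\Gamma)\le R_T(Q)+2\Delta\qquad\text{and}\qquad \E\,s_m(\widehat\Gamma)\le\eps+13m\Delta .
\]
\end{corollary}

To interpret this, fix $\delta\in(0,1)$ and let $\eps=\delta m$. A sample of order $k^2m\,\delta^{-3}\log(k/\delta)$ makes $\Delta\le\delta$. In expectation, the error of $\widehat\Gamma$ on new real data then exceeds the in-sample error of the model by at most $2\delta$. Its error on synthetic data falls short of the model's by at most $\omega+14\delta$, for every eligible set. In this sense each point that a model occupies in FGL's diagram of completeness and restrictiveness can be reached out of sample.

\section{Restrictiveness Across Contexts}

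Now give each context its own eligible set of outcomes. Let $Q$ be the distribution of a context drawn from $P$ together with a synthetic outcome drawn from its eligible set. If a context is an entire experiment, then $R_1(Q)$ is the numerator of FGL's measure, averaged over experiments. The number $R_m(Q)$ also counts the restrictions that come from fitting $m$ experiments with one rule. We show that this sequence determines how restrictive a forecaster can be while keeping up with the model.

\begin{definition}
For $K>0$, the \emph{forecasting content} $\rho(K)$ of the model is the supremum of the numbers $\rho$ for which some forecaster satisfies both of the following conditions.
\begin{enumerate}
\item[(i)] For every finite sequence of data, $\sum_t\E\,\ell(\Gamma_t(x_t),y_t)\le\inf_{f\in\cM}\sum_t\ell(f(x_t),y_t)+K$.
\item[(ii)] After every history, $\E\,L_Q(\Gamma_t)\ge\rho$.
\end{enumerate}
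The expectations are over the forecaster's randomization.
\end{definition}

For a finite list $S$ of observations, write $D(S)=\inf_{f\in\cM}\sum_{(x,y)\in S}\ell(f(x),y)$. Let $V_1,V_2,\dots$ be independent draws from $Q$.

\begin{theorem}\label{thm:value}
For every model, every $Q$ and every $K>0$:
\begin{enumerate}
\item[(a)] The forecasting content satisfies
\[
\sup_{m\ge1}\Big\{R_m(Q)-\frac{m}{2K}\Big\}\ \le\ \rho(K)\ \le\ \inf_{n\ge1}\Big\{R_n(Q)+\frac Kn\Big\}.
\]
In particular, $\rho(K)\to R_\infty(Q)$ as $K\to\infty$. The lower bound is achieved with nonempty forecasts.
\item[(b)] If $\cY$ is finite and $\ell(z,y)=\ind\{z\ne y\}$, then
\[
\rho(K)=\inf_{\nu}\frac{\E\,D(V_1,\dots,V_\nu)+K}{\E\,\nu},
\]
where $\nu\ge1$ ranges over the bounded stopping times of $V_1,V_2,\dots$.
\end{enumerate}
\end{theorem}

Thus $R_\infty(Q)$, divided by the error of the baseline, is a measure of restrictiveness across contexts with an exact operational meaning. No bins appear in part (a), so the outcomes may be of any dimension. The allowance $K$ bounds the total excess loss over any horizon. When $\cY$ is finite, the ceiling $R_\infty(Q)$ applies even to deterministic forecasters that are only required to miss boundedly often on data generated by the model (Appendix \ref{app:fit}).

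\paragraph{Computing the forecasts.} The forecaster for part (a) calls only for fitting the model. Simulate $m-1$ synthetic observations, give each the weight $K/m$, and pool them with the real observations so far. Draw $\tau$ uniformly from $(0,1)$. At each context, forecast the predictions of all rules whose total loss on the pooled data is within $\tau$ of the best.

\section{A Representation of Empirical Content}

Letting the design grow and the slack vanish leads to an exact version of \eqref{eq:inside}.

\begin{definition}
An area theory $\Gamma$ with nonempty closed values \emph{lies inside} $\cM$ if, for every $m$ and $P^m$-almost every $\bx$, the set $\Gamma(x_1)\times\dots\times\Gamma(x_m)$ is contained in the closure of $\cM(\bx)$. Let $\cG$ be the set of all such area theories.
\end{definition}

The set $\cG$ depends on the model and on $P$. It does not depend on the loss or on any distribution of outcomes.

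\begin{theorem}\label{thm:rep}
For every model, every continuous loss, and every $Q$ with marginal $P$,
\[
R_\infty(Q)=\min_{\Gamma\in\cG}L_Q(\Gamma).
\]
\end{theorem}

When $Q$ is the distribution of the real data, this describes the limiting fit of the model. When $Q$ is synthetic, it describes the limiting restrictiveness. In Section \ref{sec:example}, the area theory $\Gamma(x)=\{0,1\}$ lies inside Model A, and accounts both for its perfect fit and for its restrictiveness of $1$. The theorem says that all persistent overfitting can be described in this way. Whatever its functional form, a model fits large samples as if it first chose a member of $\cG$ and then chose freely from $\Gamma(x)$ at each context.

\section{Applications}

\subsection{When Forecasts Are Points}

Let $\cY$ be finite and $p\ge1$. Suppose that there are no $n_0$ distinct contexts, with $p+1$ outcomes specified at each, on which the model produces all $(p+1)^{n_0}$ combinations. Then every area theory satisfies
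\begin{equation}\label{eq:list}
P\{x:|\Gamma(x)|>p\}\le n_0\,\frac{s_m(\Gamma)+1}{m}.
\end{equation}
To see this, suppose that $n$ positions of a design have more than $p$ predicted outcomes, and form $\lfloor n/n_0\rfloor$ disjoint groups of $n_0$ such positions. Each group has a selection of predicted outcomes that no rule matches. (If a context is repeated within a group, select two different outcomes there.) So the slack is at least $n/n_0-1$, and taking expectations gives \eqref{eq:list}.

With $p=1$, inequality \eqref{eq:list} shows that the forecasts of Corollary \ref{cor:iid} are single outcomes at all but an arbitrarily small share of contexts. For binary outcomes the hypothesis says that the VC dimension is finite. The classical theorem that such models can be learned is therefore a special case of our results, for known $P$ and without the optimal rate. Larger values of $p$ give the corresponding statement for lists.

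\subsection{Consumer Demand}

Let $\cX$ be any finite set of budgets, let outcomes be vectors of budget shares, and let $\cM$ consist of all demand functions that maximize some utility function. Beigman and Vohra (2006) show that rational demand has unbounded complexity, and cannot be learned by point predictions without further assumptions.

Theorem \ref{thm:main} applies nonetheless. Divide the shares into $k$ bins. Any utility maximizer can be forecast with at most $2k^2m^2/\eps$ misses, however many budgets there are and in whatever order they are presented. Each forecast is a demand correspondence. On $m$ random budgets, with probability at least $1-\eps$, every selection from it agrees bin by bin with the choices of some utility maximizer. The restrictions that revealed preference tests check after the fact can thus be stated in advance, one budget at a time.

\section{Conclusion}

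Restrictiveness was introduced to help judge whether a good fit is informative. We have shown that it also measures what the fit allows us to predict. Every model can be exchanged for forecasts that are nearly as accurate on new data as the model is on old data, and that rule out nearly as much. When synthetic outcomes are independent across contexts, no forecaster that keeps up with the model can be sure of ruling out more. This gives a reason to prefer the more restrictive of two equally complete models that does not depend on their functional forms.

\begin{thebibliography}{99}\small
\bibitem{a1} Alon, N., S. Ben-David, N. Cesa-Bianchi, and D. Haussler (1997): ``Scale-Sensitive Dimensions, Uniform Convergence, and Learnability,'' \emph{Journal of the ACM}, 44, 615--631.
\bibitem{a2} Andrews, I., D. Fudenberg, L. Lei, A. Liang, and C. Wu (2022): ``The Transfer Performance of Economic Models,'' Working Paper.
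\bibitem{b1} Balogh, J., R. Morris, and W. Samotij (2015): ``Independent Sets in Hypergraphs,'' \emph{Journal of the American Mathematical Society}, 28, 669--709.
\bibitem{b2} Beigman, E. and R. Vohra (2006): ``Learning from Revealed Preference,'' \emph{ACM Conference on Electronic Commerce}.
\bibitem{b3} Ben-David, S., D. P\'al, and S. Shalev-Shwartz (2009): ``Agnostic Online Learning,'' \emph{Conference on Learning Theory}.
\bibitem{b4} Blais, E. and C. Seth (2024): ``New Graph and Hypergraph Container Lemmas with Applications in Property Testing,'' arXiv:2403.18777.
\bibitem{b5} Blanchard, M., E. Edelman, S. Goel, S. Narayanan, and J. Yu (2026): ``Tight Mistake-Abstention Tradeoffs for Sequential Prediction under Adversarial Injections,'' arXiv:2611.28579.
\bibitem{b6} Block, A., Y. Dagan, N. Golowich, and A. Rakhlin (2022): ``Smoothed Online Learning is as Easy as Statistical Learning,'' \emph{Conference on Learning Theory}.
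\bibitem{c1} Campos, M. and W. Samotij (2024): ``Towards an Optimal Hypergraph Container Lemma,'' arXiv:2408.06617.
\bibitem{c2} Charikar, M. and C. Pabbaraju (2023): ``A Characterization of List Learnability,'' \emph{ACM Symposium on Theory of Computing}.
\bibitem{c3} Cover, T. (1965): ``Behavior of Sequential Predictors of Binary Sequences,'' \emph{Fourth Prague Conference on Information Theory}.
\bibitem{e1} Ellis, K. and S. Neff (2026): ``Model Complexity and Restrictiveness,'' arXiv:2610.00784.
\bibitem{f1} Fudenberg, D., W. Gao, and A. Liang (2020): ``How Flexible is that Functional Form? Quantifying the Restrictiveness of Theories,'' arXiv:2007.09213.
\bibitem{f2} Fudenberg, D., W. Gao, and Z. You (2026): ``Could It Have Fit Anything? Restrictiveness of Economic Models, LLMs, and AI Workflows,'' arXiv:2602.07688.
\bibitem{f3} Fudenberg, D., J. Kleinberg, A. Liang, and S. Mullainathan (2022): ``Measuring the Completeness of Economic Models,'' \emph{Journal of Political Economy}, 130, 956--990.
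\bibitem{g1} Goel, S., S. Hanneke, S. Moran, and A. Shetty (2023): ``Adversarial Resilience in Sequential Prediction via Abstention,'' \emph{Advances in Neural Information Processing Systems}, 36.
\bibitem{h1} Haghtalab, N., Y. Han, A. Shetty, and K. Yang (2022): ``Oracle-Efficient Online Learning for Smoothed Adversaries,'' \emph{Advances in Neural Information Processing Systems}, 35.
\bibitem{k1} Kaas, R. and J. Buhrman (1980): ``Mean, Median and Mode in Binomial Distributions,'' \emph{Statistica Neerlandica}, 34, 13--18.
\bibitem{k2} Kalai, A. and S. Vempala (2005): ``Efficient Algorithms for Online Decision Problems,'' \emph{Journal of Computer and System Sciences}, 71, 291--307.
\bibitem{l1} Littlestone, N. (1988): ``Learning Quickly When Irrelevant Attributes Abound,'' \emph{Machine Learning}, 2, 285--318.
\bibitem{m1} McDiarmid, C. (1980): ``Clutter Percolation and Random Graphs,'' \emph{Mathematical Programming Study}, 13, 17--25.
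\bibitem{s1} Saxton, D. and A. Thomason (2015): ``Hypergraph Containers,'' \emph{Inventiones Mathematicae}, 201, 925--992.
\bibitem{s2} Selten, R. (1991): ``Properties of a Measure of Predictive Success,'' \emph{Mathematical Social Sciences}, 21, 153--167.
\bibitem{t1} Talagrand, M. (1987): ``The Glivenko--Cantelli Problem,'' \emph{Annals of Probability}, 15, 837--870.
\bibitem{v1} Vapnik, V. (1998): \emph{Statistical Learning Theory}, Wiley.
\bibitem{v2} Vapnik, V. and A. Chervonenkis (1971): ``On the Uniform Convergence of Relative Frequencies of Events to Their Probabilities,'' \emph{Theory of Probability and Its Applications}, 16, 264--280.
\end{thebibliography}

\appendix

\section{Proofs of Lemma \ref{lem:slack} and Theorem \ref{thm:main}}

\begin{proof}[Proof of Lemma \ref{lem:slack}]
Fix $\gamma>0$ and let $J=\{i:\Gamma(x_i)\ne\emptyset\}$. For $i\in J$ choose $z_i\in\Gamma(x_i)$ with $\ell(z_i,y_i)\le\ell(\Gamma(x_i),y_i)+\gamma$. Some $f\in\cM$ matches the bin of $z_i$ at all but at most $s(\Gamma,\bx)$ indices in $J$. The difference $\ell(f(x_i),y_i)-\ell(\Gamma(x_i),y_i)$ is at most $\omega+\gamma$ at the matched indices, at most $1$ at the other indices in $J$, and at most $0$ outside $J$. Average over $i$ and let $\gamma\to0$.
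\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof an observation is a pair $v=(x,b)$, where $b$ is a bin. A rule $f$ \emph{matches} $v$ if $f(x)\in b$. For $H\subseteq\cM$, let $H_v$ be the set of rules in $H$ that match $v$. For a finite list $A$ of observations, let $D_H(A)$ be the least number of entries of $A$ that a rule in $H$ fails to match, with $D_\emptyset(A)=\infty$.

Put $N=km$ and $\theta=\eps/(2N)$. Let $V_i=(X_i,B_i)$, $i=1,\dots,N$, be independent, where $X_i\sim P$ and $B_i$ is an independent uniformly random bin. Define
\[
\Phi(H)=\E\,D_H(V_1,\dots,V_{N-1}),
\]
and for nonempty $H$ define
\[
\Gamma_H(x)=\bigcup\{b:\Phi(H_{(x,b)})\le\Phi(H)+\theta\}.
\]
Since $\cM$ is countable, these objects are measurable. The forecaster starts from $H_1=\cM$ and announces $\Gamma_{H_t}$ in period $t$. Let $v_t$ consist of $x_t$ and the bin of $y_t$. The forecaster sets $H_{t+1}=(H_t)_{v_t}$ if this set is nonempty, and $H_{t+1}=H_t$ otherwise.

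\medskip\noindent\emph{Step 1: Counting misses.} Suppose that $f\in\cM$ generates the data. Then $f\in H_t$ for all $t$, so
\[
\Phi(H_t)\le\Phi(\{f\})=(N-1)(1-1/k).
\]
By the definition of $r^\circ$, we have $\Phi(H_1)=r^\circ(N-1)(1-1/k)$. The sequence $\Phi(H_t)$ is nondecreasing, and it rises by more than $\theta$ at every miss. So there are at most $(1-r^\circ)N/\theta=2(1-r^\circ)k^2m^2/\eps$ misses. This proves (b).

\medskip\noindent\emph{Step 2: Random selections from a forecast.} Fix a nonempty $H\subseteq\cM$ and write $\Gamma=\Gamma_H$. Let $V=(V_1,\dots,V_N)$, and let $A$ be the sublist of those $V_i$ with $B_i\subseteq\Gamma(X_i)$. We claim that
\begin{equation}\label{eq:random}
\E\,D_{\cM}(A)\le N\theta .
\end{equation}
Let $\hat f\in H$ attain $D_H(V)$, and let $V^{-i}$ be $V$ without its $i$-th entry. If $\hat f$ fails to match $V_i$, then
\[
D_H(V^{-i})+1\le D_H(V)\le D_{H_{V_i}}(V^{-i}),
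\]
where the second inequality holds because every rule in $H_{V_i}$ belongs to $H$ and matches $V_i$. In every case $D_{H_{V_i}}(V^{-i})\ge D_H(V^{-i})$. Counting the entries of $A$ that $\hat f$ fails to match therefore gives
\[
D_{\cM}(A)\le\sum_{i:\,B_i\subseteq\Gamma(X_i)}\big[D_{H_{V_i}}(V^{-i})-D_H(V^{-i})\big].
\]
Given $V_i$, the $i$-th bracket has expectation $\Phi(H_{V_i})-\Phi(H)$. This is at most $\theta$ whenever $B_i\subseteq\Gamma(X_i)$, which proves \eqref{eq:random}.

\medskip\noindent\emph{Step 3: All selections from a forecast.} Condition on $X_1,\dots,X_N$. For sets of bins $C_1,\dots,C_N$, let $\Psi(C_1,\dots,C_N)$ be the maximum of $D_{\cM}$ over the lists that contain, for each $i$, either no entry or one entry $(X_i,b)$ with $b\in C_i$. Let $G_i$ be the set of bins in $\Gamma(X_i)$. We compare two random sets:
\[
C_i=G_i\cap\{B_i\},\qquad
C_i'=\begin{cases}G_i&\text{if }\xi_i=1,\\ \emptyset&\text{if }\xi_i=0,\end{cases}
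\]
where the $\xi_i$ are Bernoulli variables with mean $1/k$, independent of each other and of everything else.

Hold all arguments of $\Psi$ other than the $i$-th fixed, and put $\delta_b=\Psi(\{b\})-\Psi(\emptyset)\ge0$. A list uses at most one bin at position $i$, so $\Psi(C)=\Psi(\emptyset)+\max_{b\in C}\delta_b$, where an empty maximum is $0$. Hence
\[
\E\,\Psi(C_i')=\Psi(\emptyset)+\frac1k\max_{b\in G_i}\delta_b\ \le\ \Psi(\emptyset)+\frac1k\sum_{b\in G_i}\delta_b=\E\,\Psi(C_i).
\]
Replace $C_i'$ by $C_i$ one position at a time, and then average over the contexts. Since $D_{\cM}$ can only increase when entries are added, $\Psi(C_1,\dots,C_N)=D_{\cM}(A)$. So \eqref{eq:random} gives
\[
\E\,\Psi(C_1',\dots,C_N')\le\E\,D_{\cM}(A)\le\eps/2 .
\]

The sum $\sum_i\xi_i$ is binomial with mean $m$. When the mean of a binomial variable is an integer, it is also a median (Kaas and Buhrman, 1980). So $\sum_i\xi_i\ge m$ with probability at least $1/2$. Given any such $\xi$, the contexts at the first $m$ positions with $\xi_i=1$ have distribution $P^m$, and $\Psi(C'_1,\dots,C'_N)$ is at least the slack of $\Gamma$ on this design. Thus $s_m(\Gamma)/2\le\eps/2$, which proves (a).
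\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Let $h=\lfloor k/2\rfloor\ge k/3$ and $q=\lceil hm^2/(128\eps)\rceil$. Since $\eps\le m/512$,
\begin{equation}\label{eq:q}
4hm\le q<\frac{hm^2}{64\eps}.
\end{equation}
Write $[n]=\{1,\dots,n\}$. Let $\cX=[q]^h$, and denote the coordinates of a context by $x^1,\dots,x^h$. Label $2h$ of the outcomes by the pairs $(j,a)\in[h]\times\{0,1\}$. The model consists of the rules
\[
f_{\sigma,J}(x)=\big(J(x),\ \sigma(J(x),x^{J(x)})\big),\qquad \sigma:[h]\times[q]\to\{0,1\},\quad J:\cX\to[h].
\]
Say that $\Gamma$ \emph{hedges} at $(x,j)$ if $\Gamma(x)$ contains both $(j,0)$ and $(j,1)$.

\medskip\noindent\emph{Step 1: If $s_m(\Gamma)\le\eps$, then $\Gamma$ hedges at fewer than half of the pairs $(x,j)$.} Suppose that it hedges at half of them or more. Let $u(j,c)$ be the probability that $\Gamma$ hedges at $(X,j)$ given $X^j=c$. The average of $u$ over $[h]\times[q]$ is at least $1/2$.

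Say that two positions of a random design \emph{clash} if, for some $j$, their contexts have the same $j$-th coordinate and $\Gamma$ hedges at both for this $j$. Two contexts agree in two given coordinates with probability $q^{-2}$. By the Bonferroni and Jensen inequalities, two given positions clash with probability at least
\[
\sum_{j,c}\frac{u(j,c)^2}{q^2}-\binom h2\frac1{q^2}\ \ge\ \frac h{4q}-\frac{h^2}{2q^2}\ \ge\ \frac h{8q}.
\]
Call a clashing pair \emph{isolated} if no other context of the design agrees with either of its members in any coordinate. Given the two contexts, this has probability at least $1-2hm/q\ge1/2$.

Isolated pairs are disjoint. In each of them, select $(j,0)$ at one position and $(j,1)$ at the other, where $j$ is a coordinate in which they clash. No rule matches both selections, because they require different values of the same entry of $\sigma$. So the slack is at least the number of isolated pairs, and by \eqref{eq:q},
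\[
s_m(\Gamma)\ge\binom m2\frac h{16q}\ge\frac{hm^2}{64q}>\eps .
\]

\medskip\noindent\emph{Step 2: Counting misses.} Draw $\sigma$ and $J$ uniformly and independently, and draw $X_1,X_2,\dots$ independently from $P$. We may generate $J$ as the contexts arrive: draw $J_t$ uniformly from $[h]$ in each period, and set $J(X_t)=J_t$ if $X_t$ is new. Each observation reveals one entry of $\sigma$.

Let $t\le\lceil hq/8\rceil$, and condition on the past and on $\Gamma_t$. The pair $(X_t,J_t)$ is uniform. The forecast hedges there with probability less than $1/2$. The context $X_t$ has appeared before with probability at most $(t-1)/q^h\le(t-1)/(hq)\le1/8$. The entry $\sigma(J_t,X_t^{J_t})$ has been revealed with probability at most $(t-1)/(hq)\le1/8$.

With probability at least $1/4$, none of these three events occurs. The outcome is then equally likely to be $(J_t,0)$ or $(J_t,1)$, and the forecast omits at least one of them. So period $t$ is a miss with probability at least $1/8$. The expected number of misses is at least
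\[
\frac{hq}{64}\ge\frac{h^2m^2}{8192\,\eps}\ge\frac{k^2m^2}{73728\,\eps}.
\]
This is an average over $(\sigma,J)$, so the bound holds for some rule $f_{\sigma,J}$. \qed

\section{Proofs of Theorem \ref{thm:fit} and Corollary \ref{cor:iid}}\label{app:fit}

\begin{proof}[Proof of Theorem \ref{thm:fit}]
If $\Delta>1$, the forecaster of Theorem \ref{thm:main} already has the required properties, so assume $\Delta\le1$. Recall that this forecaster uses only the bins of past outcomes.

An \emph{expert} is a plan that names a bin in at most $K$ of the $T$ periods and passes in the others. The number of experts is
\[
\sum_{j\le K}\binom Tj k^j\le(ekT/K)^K .
\]
Each expert keeps a private history, initially empty, and announces the forecast that Theorem \ref{thm:main} prescribes for that history. If it names the bin $b$ in period $t$, then at the end of the period it appends $(x_t,b)$ to its history, provided that some rule in $\cM$ matches the whole resulting history.

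Give each expert initial weight $1$. In each period, follow an expert chosen with probability proportional to its weight. Then multiply the weight of every expert by $\exp(-\Delta\lambda-\iota)$, where $\lambda\in[0,1]$ is its loss in the period, and $\iota$ equals $1$ if its forecast at $x_t$ was empty and $0$ otherwise. Every forecast made in this way is binned and has $s_m\le\eps$.

We have $e^{-\Delta\lambda}\le1-\Delta\lambda+\Delta^2/2$ and $(1-e^{-1})e^{-\Delta\lambda}\ge(1-e^{-1})e^{-1}>1/5$. Therefore
\[
\exp(-\Delta\lambda-\iota)\le1-\Delta\lambda+\Delta^2/2-\iota/5 .
\]
Let $W_t$ be the total weight at the start of period $t$. Let $\Lambda$ be our expected total loss, and $I$ our expected number of periods with $\Gamma_t(x_t)=\emptyset$. Averaging the last inequality with the current weights, and using $\log(1+u)\le u$, gives
\begin{equation}\label{eq:upperW}
\log(W_{T+1}/W_1)\le-\Delta\Lambda+T\Delta^2/2-I/5 .
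\end{equation}

Fix $f\in\cM$, and let $L_f$ be its total loss on the data. Consider the plan that names the bin of $f(x_t)$ exactly when its own forecast at $x_t$ omits $f(x_t)$. Its private history is generated by $f$, and every entry of that history is a miss. By Theorem \ref{thm:main}(b) the plan names at most $K$ bins, so it is an expert. In every other period its forecast contains $f(x_t)$, so it is nonempty and has loss at most $\ell(f(x_t),y_t)$. The final weight of this expert is thus at least $\exp(-\Delta L_f-2K)$, and
\[
\log(W_{T+1}/W_1)\ge-\Delta L_f-2K-K\log(ekT/K)=-\Delta L_f-T\Delta^2 .
\]
Together with \eqref{eq:upperW} this yields $\Delta\Lambda+I/5\le\Delta L_f+\tfrac32T\Delta^2$. Hence $\Lambda\le L_f+2T\Delta$. Since $L_f\le T$ and $\Delta\le1$, we also get $I\le13T\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Run the forecaster of Theorem \ref{thm:fit} on the sample, and choose $t$ uniformly from $\{1,\dots,T\}$. Each observation is independent of the forecast made for it. So $\E\,L_Q(\Gamma_t)\le R_T(Q)+2\Delta$ and $\E\,P\{x:\Gamma_t(x)=\emptyset\}\le13\Delta$. Obtain $\widehat\Gamma$ from $\Gamma_t$ by replacing each empty value with $\cY$. This does not raise the loss. It raises the slack on a design by at most the number of positions at which $\Gamma_t$ was empty, and this number has expectation at most $13m\Delta$.
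\end{proof}

The bound on loss in the proof of Theorem \ref{thm:fit} used only that the underlying forecaster is deterministic, depends on outcomes through their bins, and misses at most $K$ times on data generated by the model. For finite $\cY$ it therefore applies to any deterministic forecaster with boundedly many misses on such data. Run the construction on independent draws from $Q$ and let $T\to\infty$. Since $\Delta\to0$, the infimum of $L_Q$ over the forecasts which that forecaster makes on data generated by the model is at most $R_\infty(Q)$. This is the claim made after Theorem \ref{thm:value}.

\section{Proof of Theorem \ref{thm:value}}

Write $\ell(f,v)=\ell(f(x),y)$ for $v=(x,y)$.

\medskip\noindent\emph{Upper bounds.} Suppose that a forecaster satisfies (i) and (ii), and give it the data $V_1,V_2,\dots$. Let $\lambda_t$ be its loss in period $t$, averaged over its own randomization. By (ii), $\E[\lambda_t\mid V_1,\dots,V_{t-1}]\ge\rho$. For a bounded stopping time $\nu\ge1$, the event $\{\nu\ge t\}$ is determined by $V_1,\dots,V_{t-1}$. Using (i),
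\[
\rho\,\E\,\nu\le\E\sum_{t\le\nu}\lambda_t\le\E\,D(V_1,\dots,V_\nu)+K .
\]
This is the upper bound in (b). Taking $\nu=n$ gives the upper bound in (a).

\medskip\noindent\emph{Lower bound in (a).} Fix $m$ and let $w=K/m$. The forecaster draws $V_1,\dots,V_{m-1}$ from $Q$, and independently draws $\tau$ uniformly from $(0,1)$. It sets
\[
A_t(f)=\sum_{s<t}\ell(f(x_s),y_s)+w\sum_{i<m}\ell(f,V_i),\qquad a_t=\inf_{f\in\cM}A_t(f),
\]
and announces $\Gamma_t(x)=\{f(x):f\in\cM,\ A_t(f)\le a_t+\tau\}$. These sets are nonempty.

To verify (i), condition on the $V_i$. A given rule $f$ is excluded in period $t$ with probability at most $A_t(f)-a_t$. Losses are at most $1$, so
\[
\E_\tau\,\ell(\Gamma_t(x_t),y_t)\le A_t(f)-a_t+\ell(f(x_t),y_t)=A_{t+1}(f)-a_t .
\]
Take the infimum over $f$ and sum over $t\le T$. The expected total loss is at most $a_{T+1}-a_1$, which is at most $\inf_f\sum_{t\le T}\ell(f(x_t),y_t)+w(m-1)$. This gives (i).

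To verify (ii), fix the history and draw one more observation $V_m=(X_m,Y_m)$ from $Q$. Put $A^+(f)=A_t(f)+w\ell(f,V_m)$ and $a^+=\inf_fA^+(f)$. Every rule used in $\Gamma_t$ satisfies $a^+\le a_t+\tau+w\ell(f,V_m)$. Hence $w\,\ell(\Gamma_t(X_m),Y_m)\ge a^+-a_t-\tau$, and
\begin{equation}\label{eq:increment}
w\,\E\,L_Q(\Gamma_t)\ge\E[a^+-a_t]-\tfrac12 .
\end{equation}
Let $a^{(i)}$ be the infimum of $A^+$ with the term for $V_i$ deleted. Then $a^{(m)}=a_t$, and all the $a^{(i)}$ have the same distribution. If $A^+(g)\le a^++\gamma$, then $a^{(i)}\le a^++\gamma-w\ell(g,V_i)$ for every $i$. Summing over $i$ and letting $\gamma\to0$ gives
\[
\sum_{i=1}^m\big(a^+-a^{(i)}\big)\ge w\,D(V_1,\dots,V_m).
\]
So $\E[a^+-a_t]\ge wR_m(Q)$. By \eqref{eq:increment}, condition (ii) holds with $\rho=R_m(Q)-m/(2K)$.

The upper bound in (a) gives $\rho(K)\le R_\infty(Q)$, and the lower bound gives $\liminf_{K\to\infty}\rho(K)\ge R_m(Q)$ for every $m$. So $\rho(K)\to R_\infty(Q)$.

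\medskip\noindent\emph{Lower bound in (b).} Let $\rho^*$ be the infimum in (b). For finite lists $S$ define
\[
W_0(S)=D(S),\qquad W_n(S)=\min\{D(S),\ \E\,W_{n-1}(S,V_1)-\rho^*\}.
\]
By backward induction, $W_n(S)$ is the minimum of $\E[D(S,V_1,\dots,V_\nu)-\rho^*\nu]$ over stopping times $0\le\nu\le n$. Such a stopping time is either identically $0$ or always at least $1$, so $W_n(\emptyset)\ge-K$. Adding an observation raises $D$ by an amount in $[0,1]$, so the same is true of $W_n$. Thus $W_n$ decreases to a finite limit $W$, and by monotone convergence
\[
W(\emptyset)\ge-K,\quad W(S)\le D(S),\quad 0\le W(S,v)-W(S)\le1,\quad \E\,W(S,V_1)-W(S)\ge\rho^* .
\]
After the history $S$, draw $\tau$ uniformly from $(0,1)$ and announce
\[
\Gamma(x)=\{y:W(S,(x,y))-W(S)\le\tau\}.
\]
The expected loss on an observation $v$ is the probability of a miss, which is exactly $W(S,v)-W(S)$. So (ii) holds with $\rho=\rho^*$. Along any finite sequence $S$ the expected losses sum to $W(S)-W(\emptyset)\le D(S)+K$, which is (i). \qed

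\section{Proof of Theorem \ref{thm:rep}}

Let $\Gamma\in\cG$. Since $\ell$ is continuous, taking the closure of $\cM(\bx)$ does not change the error of the model. So $d_{\bx}(\cM,\by)\le d_{\bx}(\Gamma,\by)$ for almost every $\bx$ and every $\by$. Hence $R_n(Q)\le L_Q(\Gamma)$ for all $n$. It remains to find a $\Gamma\in\cG$ with $L_Q(\Gamma)\le R_\infty(Q)$.

\medskip\noindent\emph{Step 1: Approximation.} For each $j\ge1$, partition $\cY$ into finitely many bins of diameter at most $1/j$. The corresponding numbers $\omega_j$ tend to $0$, because $\ell$ is uniformly continuous. Apply Corollary \ref{cor:iid} with $m=j$ and $\eps=1/j$, and with $T$ so large that $13j\Delta\le1/j$. Then
\[
\E\big[L_Q(\widehat\Gamma)+\sqrt j\,s_j(\widehat\Gamma)\big]\le R_\infty(Q)+3/\sqrt j .
\]
So some realization $\Gamma^j$ of $\widehat\Gamma$ satisfies $L_Q(\Gamma^j)\le R_\infty(Q)+3/\sqrt j$ and $s_j(\Gamma^j)\le4/\sqrt j$.

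\medskip\noindent\emph{Step 2: Passing to a limit.} Fix a representative point in each bin. Let $(X,Y)\sim Q$, and let $Z_j$ be the representative in $\Gamma^j(X)$ with the smallest loss against $Y$, with ties broken in a fixed order. Then $\E\,\ell(Z_j,Y)\le L_Q(\Gamma^j)+\omega_j$.

The distributions $\pi_j$ of $(X,Y,Z_j)$ are tight, since $Q$ is fixed and $\cY$ is compact. Pass to a subsequence that converges weakly to the distribution $\pi$ of some $(X,Y,Z)$. Then $(X,Y)\sim Q$ and $\E\,\ell(Z,Y)\le R_\infty(Q)$. Let $\mu_x$ be the conditional distribution of $Z$ given $X=x$, and let $\Gamma(x)$ be its support. An open set $O$ meets $\Gamma(x)$ if and only if $\mu_x(O)>0$, so $\Gamma$ is an area theory with nonempty closed values. Since $Z\in\Gamma(X)$ almost surely, $L_Q(\Gamma)\le R_\infty(Q)$.

\medskip\noindent\emph{Step 3: The limit lies inside the model.} Fix $m$ and define
\[
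\psi(\bx,\bz)=\inf_{f\in\cM}\max_{i\le m}\operatorname{dist}(f(x_i),z_i).
\]
This function takes values in $[0,\operatorname{diam}\cY]$, is Borel in $\bx$, and is $1$-Lipschitz in $\bz$. For $j\ge m$, under the product distribution $\pi_j^m$ we have $\psi\le1/j$ unless $s(\Gamma^j,\bx)\ge1$. That event has probability at most $s_m(\Gamma^j)\le s_j(\Gamma^j)$. Hence $\int\psi\,d\pi_j^m\to0$.

The map $\bx\mapsto\psi(\bx,\cdot)$ is a Borel map into the separable space $C(\cY^m)$. By Lusin's theorem, for each $\gamma>0$ it is continuous on a compact set $F\subseteq\cX^m$ with $P^m(F)\ge1-\gamma$. By Tietze's theorem, some continuous function $\tilde\psi$ with values in $[0,\operatorname{diam}\cY]$ agrees with $\psi$ on $F\times\cY^m$. Under $\pi^m$ and under every $\pi_j^m$ the design has distribution $P^m$, so the integrals of $\psi$ and $\tilde\psi$ differ by at most $\gamma\operatorname{diam}\cY$. Since $\pi_j^m\to\pi^m$ weakly, it follows that $\int\psi\,d\pi^m\le2\gamma\operatorname{diam}\cY$. As $\gamma$ was arbitrary, the integral is $0$.

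Thus, for $P^m$-almost every $\bx$, the continuous function $\psi(\bx,\cdot)$ vanishes almost everywhere with respect to $\mu_{x_1}\otimes\dots\otimes\mu_{x_m}$. It therefore vanishes on the support of this measure, which is $\Gamma(x_1)\times\dots\times\Gamma(x_m)$. The zero set of $\psi(\bx,\cdot)$ is the closure of $\cM(\bx)$, so $\Gamma\in\cG$. \qed

\end{document}
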